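\documentclass[12pt]{amsart}

\usepackage{amssymb,url}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\w}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\avint}{\mathop{\,\rlap{--}\!\!\int}\nolimits}
\renewcommand{\o}{\omega}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[]{The torsion of almost K\"ahler Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\frenchspacing

\begin{abstract}
We bound the Nijenhuis tensor of a complete almost K\"ahler Einstein manifold at a point by the volume of a ball around it, in every dimension and with no hypothesis on the Riemann tensor. As a consequence, Ricci-flat almost K\"ahler metrics of Euclidean volume growth are K\"ahler, and so are all singularity models of non-collapsed almost K\"ahler Einstein metrics.
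\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
An almost Hermitian manifold $(M^{2n},g,J)$ is called \emph{almost K\"ahler} if the form $\o=g(J\cdot,\cdot)$ satisfies
$$d\o=0.$$
Its Nijenhuis tensor is then identified with $\nabla\o$, which we call the \emph{torsion}. Goldberg \cite{Go} conjectured that the torsion vanishes when $M$ is compact and $g$ is Einstein, and Sekigawa \cite{Se} proved this for non-negative scalar curvature. The statement fails without compactness. There are homogeneous examples of negative scalar curvature \cite{Al,ADM}. Ricci-flat examples were found in dimension four by Nurowski and Przanowski \cite{NP}, and in all higher dimensions by Chiossi and Nagy \cite{CN}, who twist and iterate Calabi's construction.

These Ricci-flat metrics are incomplete, and it is natural to ask whether complete ones exist (see \cite{GH}). The question also bears on the compact conjecture, since complete Ricci-flat spaces are what bubbles off when Einstein metrics degenerate. Recently Ghosh \cite[Theorem 1.16]{Gh} showed that in dimension four there are no non-K\"ahler examples with maximal volume growth and curvature in $L^2$. In all dimensions, Xie \cite{Xie} proved that complete almost K\"ahler gradient shrinking solitons are K\"ahler. We give an a priori estimate for the torsion which holds in any dimension and for either sign of the Einstein constant.

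\begin{teo} \label{main}
For each $n\geq 2$ there are positive constants $C,\beta,\eps_0$ with the following property. Let $(M^{2n},g,J)$ be a complete almost K\"ahler manifold with $\Ric=\lambda g$, let $x\in M$, and let $R>0$ satisfy $|\lambda|R^2\leq 1$. Then
\begin{itemize}
\item[(i)] the torsion obeys
$$|\nabla\o|^2(x)\leq \frac{C}{R^2}\biggl(\frac{R^{2n}}{|B_R(x)|}\biggr)^{\beta};$$
\item[(ii)] if $R^2\bigl(|\lambda|+\avint_{B_R(x)}|\nabla\o|^2\bigr)\leq\eps_0$ then, whatever the volume,
$$|\nabla\o|^2(x)\leq C\avint_{B_R(x)}|\nabla\o|^2.$$
\end{itemize}
\end{teo}
\noindent
Here $|B_R(x)|$ is the volume of the ball and $\avint$ denotes the average. No bound on the Riemann tensor is assumed, not even an integral one. Letting $R\to\infty$ extends Sekigawa's theorem as follows.

\begin{teo} \label{liou}
A complete Ricci-flat almost K\"ahler manifold of any dimension which has Euclidean volume growth is K\"ahler.
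\end{teo}

The starting point is the pointwise form of Sekigawa's formula given in \cite{ADM}. It would be an inequality of Keller--Osserman type for $u=|\nabla\o|^2$, were it not for a divergence term which involves the $J$-anti-invariant part $h$ of the $*$-Ricci form. This term defeats both the maximum principle and Moser iteration. We deal with it in two ways. First, since the Chern--Ricci form is closed, $h$ defines a spinor which is harmonic up to terms quadratic in the torsion. The Lichnerowicz formula does not see the Weyl tensor, and a duality argument shows that $h$ is bounded off a set on which it has little mass. This leads to (ii). Second, on a ball which is almost a volume cone the Hodge--Riemann relations force the radial derivative of $\o$ to be small. The divergence term is then invisible to radial test functions, and the hypothesis of (ii) holds at a definite smaller scale. Counting scales gives (i).

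We borrow the use of small powers of $u$ as multipliers from \cite{SSY}, and the approximation of the squared distance from Cheeger and Colding \cite{CC1}. The second step may be seen as a quantitative counterpart of the theorem of Boyer and Galicki \cite{BG} on Einstein K-contact manifolds, which concerns exact cones.

In the final section we prove a slightly stronger form of theorem \ref{liou} and describe degenerations of almost K\"ahler Einstein metrics. We do not settle Goldberg's conjecture for negative scalar curvature. Nor does our method reach complete Ricci-flat metrics of arbitrary volume growth.

\section{Estimates for the torsion}
\subsection{Comparison geometry} \label{comp}
From now on $(M,g,J)$ is a complete, connected almost K\"ahler manifold of dimension $m=2n\geq4$ with $\Ric=\lambda g$. Unless we say otherwise, it is scaled so that $|\lambda|\leq1$. We fix a point $x$ and write $B_r=B_r(x)$, $d=d(x,\cdot)$ and $\Delta=\dv\nabla$. The letters $C,c$ stand for positive constants depending only on $n$, as do the constants implicit in $O(\cdot)$. We use the measure $dv/|B_1|$ in all integrals and norms; $\|\cdot\|_{q,r}$ is the $L^q$ norm on $B_r$ and $\|\cdot\|_q$ the one on $M$.

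Besides the Laplacian comparison theorem we need the following standard facts, none of which depends on a lower bound for the volume.
\begin{itemize}
\item[(a)] (Bishop--Gromov) For $0<s\leq r\leq 10$ we have $|B_r|\leq Cr^m$ and $|B_r|\leq (1+C|\lambda|)(r/s)^m|B_s|$.
\item[(b)] (\cite{SC}) For $f$ compactly supported in $B_1$ and $\kappa=\frac{m}{m-2}$ we have $\|f\|_{2\kappa}\leq C(\|\nabla f\|_2+\|f\|_2)$.
\item[(c)] (\cite[Theorem 6.33]{CC1}) Given $0<r_1<r_2\leq10$ there is a smooth function $0\leq\zeta\leq1$, equal to $1$ on $B_{r_1}$ and supported in $B_{r_2}$, with $|\nabla\zeta|+|\Delta\zeta|$ bounded in terms of $n,r_1,r_2$. We call it a \emph{good cut-off} for $(r_1,r_2)$.
\item[(d)] (\cite{LY,Da}) For $0<t\leq1$ the heat kernel satisfies
$$k_t(y,z)+\sqrt t\,|\nabla_zk_t(y,z)|\leq \frac{C}{|B_{\sqrt t}(y)|}\,e^{-d(y,z)^2/Ct},$$
and $k_t(y,z)\geq c/|B_{\sqrt t}(y)|$ if $d(y,z)\leq\sqrt t$.
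\item[(e)] (\cite{HSU}) On a Hermitian vector bundle with a unitary connection, $|e^{-t\nabla^*\nabla}\tau|\leq e^{t\Delta}|\tau|$.
\end{itemize}

\subsection{The structure equations} \label{str}
Norms of two-forms are such that $|\o|^2=n$. Let $\bnabla=\nabla-\frac12J\nabla J$ be the canonical Hermitian connection and $\gamma$ the Chern--Ricci form, the closed two-form given by its curvature on the anticanonical bundle. Let $\rho^*=R(\o)$ be the $*$-Ricci form and $h$ its $J$-anti-invariant part. We set
$$u=|\nabla\o|^2,\qquad P=|h|+u,\qquad g(Y,\cdot)=8\langle h,\nabla_{\cdot}\,\o\rangle,$$
so that the vector field $Y$ satisfies $|Y|\leq8|h|u^{1/2}$.

On an almost K\"ahler Einstein manifold one has (see \cite{ADM} and the survey \cite{AD})
\begin{equation} \label{ricci}
\rho^*=\lambda\o+\tfrac12\nabla^*\nabla\o,\qquad \gamma=\rho^*+O(u),
\end{equation}
together with the pointwise Sekigawa formula of \cite{ADM},
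\begin{equation} \label{adm}
\Delta u=8\dv\langle\rho^*,\nabla_{\cdot}\,\o\rangle+|\nabla^*\nabla\o|^2+8|W''|^2+|\phi|^2+2\lambda u.
\end{equation}
Here $W''$ is a component of the Weyl tensor and $\phi=\langle\nabla_{J\cdot}\,\o,\nabla_\cdot\,\o\rangle$; we shall discard both terms.

Let $\bS=\Lambda^{0,*}M$ be the spinor bundle of the canonical spin$^c$ structure. The Levi-Civita connection, coupled to the connection $\bnabla$ on the anticanonical bundle, gives a connection $\nabla$ on $\bS$ with Dirac operator $D$. It differs from the natural action of $\bnabla$ on $\Lambda^{0,*}M$ by $O(u^{1/2})$. We regard $\psi=h^{0,2}$ as a spinor.

\begin{lema} \label{eqns}
The following hold:
\begin{itemize}
\item[(i)] $\Delta u\geq\dv Y+4|h|^2+\frac1nu^2+2\lambda u$;
\item[(ii)] $D^2=\nabla^*\nabla+\cR$, where $|\cR|\leq C(|\lambda|+P)$;
\item[(iii)] every compactly supported spinor $\xi$ satisfies
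$$\Bigl|\int\langle\psi,D\xi\rangle\Bigr|\leq C\int\bigl(u|\nabla\xi|+u^{1/2}P|\xi|\bigr).$$
\end{itemize}
\end{lema}
\begin{proof}
(i) Each $\nabla_X\o$ is $J$-anti-invariant, so the first term on the right of \eqref{adm} is $\dv Y$. By \eqref{ricci} the anti-invariant part of $\nabla^*\nabla\o$ is $2h$. Since $|\o|$ is constant, $\langle\nabla^*\nabla\o,\o\rangle=u$. Hence $|\nabla^*\nabla\o|^2\geq4|h|^2+u^2/n$.

(ii) Differentiating $J^2=-1$ twice shows that the $J$-invariant part of $\nabla^*\nabla\o$ is $O(u)$. Thus \eqref{ricci} gives
\begin{equation} \label{gam}
\gamma=\lambda\o+h+Q,\qquad |Q|\leq Cu.
\end{equation}
By the Lichnerowicz formula \cite[Appendix D]{LM}, $\cR$ is the sum of a quarter of the scalar curvature and a constant multiple of Clifford multiplication by $\gamma$.

(iii) Let $\overline d$ and $\overline D$ be the operators obtained from the exterior differential and from $D$ on replacing $\nabla$ by $\bnabla$. In a unitary frame $Z_k$ of $T^{1,0}M$ with dual frame $\eta^k$,
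$$\overline D\psi=\sqrt2\sum_k\bigl(\overline\eta^k\w\bnabla_{\overline Z_k}\psi-\overline Z_k\lrcorner\,\bnabla_{Z_k}\psi\bigr).$$
Now $h=\psi+\overline\psi$ and $\bnabla$ preserves types. So the first sum is the $(0,3)$-part of $\overline dh$. Up to a constant factor, the second is the contraction with $\o$ of the $(1,2)$-part $\sum\eta^k\w\bnabla_{Z_k}\psi$ of $\overline dh$. Therefore $\overline D\psi=L(\overline dh)$ for a $\bnabla$-parallel bundle map $L$ with $|L|\leq C$. As $\gamma$ and $\o$ are closed, \eqref{gam} gives $dh=-dQ$, whence
$$D\psi=-L(dQ)+O(u^{1/2}|h|).$$
Pair this with $\xi$ and integrate by parts. The claim follows because $|d^*(L^*\xi)|\leq C(|\nabla\xi|+u^{1/2}|\xi|)$.
\end{proof}

We fix the exponent $p=\frac1{64}$, and for $r>0$ we put
$$E(r)=\avint_{B_r}u,\qquad \eps(r)=r^2\bigl(E(r)+|\lambda|\bigr),\qquad E=E(1),\quad\eps=\eps(1).$$
The quantity $\eps(r)$ is scale-invariant.

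\begin{lema} \label{int}
We have
\begin{itemize}
\item[(i)] $\|P\|_{2,1/2}^2\leq CE$;
\item[(ii)] $\|u\|_{q,1/2}^q\leq CE^{1+p}$ for $1+p\leq q\leq2+p$;
\item[(iii)] $\|P\|_{2,2}\leq C$.
\end{itemize}
\end{lema}
\begin{proof}
(i) Multiply lemma \ref{eqns}(i) by $\zeta^2$, where $\zeta$ is a good cut-off for $(\frac12,1)$, and integrate:
$$\int\zeta^2\bigl(4|h|^2+\tfrac1nu^2\bigr)\leq\int u\Delta\zeta^2+16\int\zeta|\nabla\zeta||h|u^{1/2}+2\int\zeta^2u.$$
The middle term on the right is at most $\int\zeta^2|h|^2+CE$.

(ii) Multiply instead by $\chi^2u^p$, with $\chi$ Lipschitz and compactly supported. (To be precise, use $(u+t)^p$ and let $t\to0$.) Integrating the Laplacian by parts produces the term $p\chi^2u^{p-1}|\nabla u|^2$, with the good sign. The term in which $Y$ meets $\nabla u$ is absorbed, since by our choice of $p$
$$pu^{p-1}|Y||\nabla u|\leq8pu^{p-\frac12}|h||\nabla u|\leq u^p|h|^2+\tfrac p4u^{p-1}|\nabla u|^2.$$
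Applying Young's inequality to the terms containing $\nabla\chi$ we arrive at
\begin{equation} \label{cacc}
\int\chi^2\Bigl(u^{2+p}+\bigl|\nabla u^{\frac{1+p}2}\bigr|^2\Bigr)\leq C\int(\chi^2+|\nabla\chi|^2)u^{1+p}.
\end{equation}
For $\frac34\leq s<t\leq1$, this and (b) give
$$\|u\|_{(1+p)\kappa,s}\leq C(t-s)^{-2}\|u\|_{1+p,t}.$$
Interpolating $L^{1+p}$ between $L^1$ and $L^{(1+p)\kappa}$ we obtain, for some $N=N(n)$,
$$\|u\|_{1+p,s}\leq\tfrac12\|u\|_{1+p,t}+C(t-s)^{-N}E.$$
Iterate along radii increasing from $\frac34$ to $1$, with increments in a geometric progression whose ratio exceeds $2^{-1/N}$. The result is $\|u\|_{1+p,3/4}\leq CE$. Then \eqref{cacc} bounds $\|u\|_{2+p,1/2}^{2+p}$ by $CE^{1+p}$. For intermediate exponents use $u^q\leq u^{1+p}+u^{2+p}$.

(iii) Take $\chi=\zeta^{2+p}$ in \eqref{cacc}, with $\zeta$ as in (i). Then $\int(\zeta^2u)^{2+p}\leq C\int(\zeta^2u)^{1+p}$, and H\"older's inequality gives $E(\frac12)\leq C$. This holds for every centre. By (a) and a covering argument, the average of $u$ over any unit ball is at most $C$. Now apply (i) and cover $B_2$ by a bounded number of balls of radius $\frac12$.
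\end{proof}

\subsection{Small torsion}
When $E$ is small, lemma \ref{int} says that $h$ has size $E^{1/2}$ in $L^2$, while $u$ is of strictly higher order. So by lemma \ref{eqns}(iii) the spinor $\psi$ is nearly harmonic. We turn this into a bound which holds off a small set.

\begin{lema} \label{bad}
Assume $\eps\leq1$. There is $K=K(n)$ such that the set $\Sigma=\{y\in B_{1/8}:|h(y)|>KE^{1/2}\}$ satisfies
$$\int_\Sigma|Y|\leq C\eps^{a}E,\qquad a=\frac{p^2}{2+2p}.$$
\end{lema}
\begin{proof}
Write $\Box=\nabla^*\nabla$ on $\bS$. Let $\tau$ be a smooth spinor supported in $B_{1/8}$ with $|\tau|\leq1$, and set
$$\sigma_0=\int_0^1e^{-t\Box}\tau\,dt,\qquad\text{so that}\qquad\Box\sigma_0=\tau-e^{-\Box}\tau.$$
By (e) we have $|\sigma_0|\leq1$. By (d) and (e) we have $|e^{-\Box}\tau|\leq C\|\tau\|_1$ on $B_1$, and $|\sigma_0|\leq C\|\tau\|_1$ on $B_1\setminus B_{3/16}$. On this annulus $|\Box\sigma_0|\leq C\|\tau\|_1$ as well. Caccioppoli's inequality therefore bounds the $L^2$ norm of $\nabla\sigma_0$ over $B_{1/2}\setminus B_{1/4}$ by $C\|\tau\|_1$. If $\zeta$ is a good cut-off for $(\frac14,\frac12)$, the spinor $\sigma=\zeta\sigma_0$ is supported in $B_{1/2}$ and
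\begin{equation} \label{test}
|\sigma|\leq1,\qquad\Box\sigma=\tau+\tau',\qquad\|\tau'\|_2\leq C\|\tau\|_1\leq C.
\end{equation}

We have no control on the Hessian of $\sigma$, but we can control the derivative of $\xi=D\sigma$. Indeed
$$\int|\xi|^4=\int\langle\sigma,D(|\xi|^2\xi)\rangle\leq C\int|\xi|^2|\nabla\xi|,$$
so that $\|\xi\|_4^2\leq C\|\nabla\xi\|_2$. Lemmas \ref{eqns}(ii) and \ref{int}(i) give $\|\cR\|_{2,1/2}\leq C$. Hence $D\xi=\Box\sigma+\cR\sigma$ has $L^2$ norm at most $C$, and
$$\|\nabla\xi\|_2^2\leq\|D\xi\|_2^2+\|\cR\|_{2,1/2}\|\xi\|_4^2\leq C+C\|\nabla\xi\|_2.$$
Thus $\|\nabla\xi\|_2+\|\xi\|_4\leq C$.

By \eqref{test}, $\tau=D\xi-\cR\sigma-\tau'$. We pair this with $\psi$ and use lemma \ref{eqns}(iii). With all norms of $u$ and $P$ taken over $B_{1/2}$,
\begin{equation*}
\begin{split}
\Bigl|\int\langle\psi,\tau\rangle\Bigr|\leq{}& C\bigl(\|u\|_2+\|u\|_2^{1/2}\|P\|_2\bigr)\\
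&+C(|\lambda|+\|P\|_2)\|P\|_2+C\|P\|_2\|\tau\|_1.
\end{split}
\end{equation*}
Lemma \ref{int} gives $\|P\|_2\leq CE^{1/2}$ and $\|u\|_2\leq CE^{(1+p)/2}$, so
$$\Bigl|\int\langle\psi,\tau\rangle\Bigr|\leq C\eps^{p/2}E^{1/2}+C_1E^{1/2}\|\tau\|_1$$
with $C_1=C_1(n)$. By approximation this holds for measurable $\tau$ too. Choose $K$ so that $|\psi|>2C_1E^{1/2}$ on $\Sigma$, and take $\tau=\psi/|\psi|$ on $\Sigma$ and $\tau=0$ elsewhere. The last term is absorbed, and
$$\|h1_\Sigma\|_1\leq C\eps^{p/2}E^{1/2}.$$
Interpolate this with $\|h1_\Sigma\|_2\leq CE^{1/2}$. For $q=\frac{2+2p}{1+2p}$ the $L^1$ norm enters with weight $\frac p{1+p}$, giving $\|h1_\Sigma\|_q\leq C\eps^aE^{1/2}$. The exponent conjugate to $q$ is $2+2p$, and $\|u^{1/2}\|_{2+2p,1/2}\leq CE^{1/2}$ by lemma \ref{int}(ii). H\"older's inequality completes the proof.
\end{proof}

The effect of $Y$ on the averages of $u$ is measured by a Riesz potential.

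\begin{lema} \label{pot}
For $0<\theta\leq R\leq1$ we have
$$E(\theta)\leq CE(R)+C\int_\theta^R\Bigl(\avint_{B_s}|Y|\Bigr)ds.$$
\end{lema}
\begin{proof}
We may rescale so that $R=1$, and by (a) assume $\theta\leq\frac14$. Let $\zeta$ be a good cut-off for $(\frac14,\frac12)$, let $k_t=k_t(x,\cdot)$, and set
$$I(t)=e^{2t}|B_1|\int\zeta uk_t.$$
By (d) we have $I(1)\leq CE$ and $I(\theta^2)\geq cE(\theta)$. Also $k_t+|\nabla k_t|\leq C/|B_1|$ on $B_{1/2}\setminus B_{1/4}$ for all $t\leq1$. Since $\Delta u+2u\geq\dv Y$,
\begin{equation*}
\begin{split}
I'(t)&=e^{2t}|B_1|\int\Bigl(\zeta k_t(\Delta u+2u)-u\bigl(2\langle\nabla\zeta,\nabla k_t\rangle+k_t\Delta\zeta\bigr)\Bigr)\\
&\geq-C|B_1|\int_{B_{1/2}}|Y||\nabla k_t|-C\avint_{B_{1/2}}(u+|Y|).
\end{split}
\end{equation*}
At a point of $B_{1/2}$, at distance $d$ from $x$, (d) gives
$$\int_{\theta^2}^1|\nabla k_t|\,dt\leq C\int_\theta^1\frac{e^{-d^2/Cs^2}}{|B_s|}\,ds\leq C\int_{\max(d,\theta)}^1\frac{ds}{|B_s|}.$$
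For the last step, the range $\theta\leq s\leq d$ contributes at most $Cd/|B_{2d}|$ by (a), and this is bounded by $C\int_d^{2d}|B_s|^{-1}ds$. Now integrate $I'$ from $\theta^2$ to $1$ and use Fubini's theorem. The remaining term $\avint_{B_{1/2}}|Y|$ is at most $C\int_{1/2}^1(\avint_{B_s}|Y|)\,ds$.
\end{proof}

After rescaling, the next statement is part (ii) of theorem \ref{main}.

\begin{pro} \label{reg}
There is $\eps_0=\eps_0(n)>0$ such that $\eps\leq\eps_0$ implies $u(x)\leq CE$.
\end{pro}
\begin{proof}
Put $b=a/m$. Suppose first that $\eps\leq1$ and $\eps^b\leq\theta\leq\frac18$, and let $\mathsf M$ be the supremum of $E(s)$ over $\theta\leq s\leq\frac18$. On $B_{1/8}\setminus\Sigma$ we have $|Y|\leq8KE^{1/2}u^{1/2}$. So for $s$ in this range lemma \ref{bad} and (a) give
$$\avint_{B_s}|Y|\leq C(E\,\mathsf M)^{1/2}+Cs^{-m}\eps^aE\leq C(E\,\mathsf M)^{1/2}+CE.$$
Lemma \ref{pot} with $R=\frac18$ then yields $\mathsf M\leq CE+C(E\,\mathsf M)^{1/2}$, that is $\mathsf M\leq CE$. After rescaling, we have found $C_0=C_0(n)$ such that for $0<r\leq1$
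\begin{equation} \label{step}
E(\theta r)+r\avint_{B_{\theta r}}|Y|\leq C_0E(r)\qquad\text{whenever}\quad\eps(r)^b\leq\theta\leq\tfrac18.
\end{equation}

We use \eqref{step} twice. Fix $\theta_0\leq\frac18$ with $C_0\leq\theta_0^{-b/2}$, and require $\eps_0^b\leq\theta_0$. By induction $E(\theta_0^j)\leq\theta_0^{-jb/2}E$ and $\eps(\theta_0^j)\leq\eps_0$ for all $j\geq0$. Hence for all $r\leq1$
$$E(r)\leq Cr^{-b/2}E,\qquad\eps(r)\leq Cr^{2-b/2}\eps_0\leq r,$$
after decreasing $\eps_0$ once more.

Now for every $r$ with $r^b\leq\frac18$ we may take $\theta=r^b$ in \eqref{step}. With $s=r^{1+b}$ this gives
$$\avint_{B_s}|Y|\leq Cr^{-1-b/2}E=Cs^{-\frac{2+b}{2+2b}}E.$$
The remaining radii $s\leq\frac12$ are bounded below in terms of $n$, and for them $\avint_{B_s}|Y|\leq CE$ by lemma \ref{int}(i). As $\frac{2+b}{2+2b}<1$, the integral in lemma \ref{pot} with $R=\frac12$ is at most $CE$ for every $\theta$. Let $\theta\to0$.
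\end{proof}

\subsection{Integrability and cones}
We now produce a scale at which proposition \ref{reg} applies. In this subsection we assume, for a small $\delta>0$, that
\begin{equation} \label{pinch}
|\lambda|\leq\delta,\qquad|B_8|\geq(1-\delta)2^m|B_4|.
\end{equation}
We write $o(1)$ for any quantity bounded by a function of $\delta$ and $n$ which tends to zero with $\delta$, and we put $\varrho=\frac12d^2$. The next lemma is a version of a construction in \cite{CC1}. We include the proof to make it clear that no lower bound on the volume is involved.

\begin{lema} \label{cone}
If $\delta$ is small, there is a smooth function $f$ on $B_4$ such that $\Delta f=m$, $|f|+|\nabla f|\leq C$ on $B_3$, and
$$\sup_{B_2}|f-\varrho|+\|\nabla f-\nabla\varrho\|_{2,3}+\bigl\||\nabla f|^2-2f\bigr\|_{2,3}+\|\nabla^2f-g\|_{2,2}=o(1).$$
\end{lema}
\begin{proof}
By Laplacian comparison $\mu=m+C\delta-\Delta\varrho$ is a non-negative measure on $B_9$. For the Lipschitz function $\varphi=(\min(d^{-m},4^{-m})-8^{-m})_+$ we compute
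$$\int\bigl(m\varphi+\langle\nabla\varphi,\nabla\varrho\rangle\bigr)=\frac m{|B_1|}\bigl(4^{-m}|B_4|-8^{-m}|B_8|\bigr)\leq C\delta.$$
Therefore $\mu(B_4)\leq C\delta$.

By (a) and \eqref{pinch} we have $|B_6|<|B_8|$, so there is a point $y$ with $d(x,y)=5$. Laplacian comparison shows that for suitable $A,A'$ depending on $n$ the function $\Theta=A'e^{-Ad(y,\cdot)}$ satisfies $\Delta\Theta\geq m$ weakly on $B_4$. Moreover $\Theta+|\nabla\Theta|\leq C$. Testing against $w^2$ gives the Poincar\'e inequality $\|w\|_2\leq C\|\nabla w\|_2$ for $w\in H_0^1(B_4)$.

We can thus solve $\Delta f=m$ with $w=f-\varrho\in H_0^1(B_4)$. The maximum principle, applied to $f$ and to $\Theta-f$, gives $|f|\leq C$. The gradient estimate of \cite{CY}, applied to the harmonic function $f-\frac m2t^2$ on $B_4\times(-1,1)$, gives $|\nabla f|\leq C$ on $B_3$.

Since $\Delta w=\mu-C\delta$ and $w$ is bounded, $\|\nabla w\|_2^2\leq C\delta$, and hence $\|w\|_2^2\leq C\delta$. As $w$ is uniformly Lipschitz on $B_3$, (a) implies $\sup_{B_2}|w|=o(1)$. From $|\nabla\varrho|^2=2\varrho$ we get the estimate for $|\nabla f|^2-2f$. Finally Bochner's formula reads
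$$\tfrac12\Delta\bigl(|\nabla f|^2-2f\bigr)=|\nabla^2f-g|^2+\lambda|\nabla f|^2,$$
and we integrate it against a good cut-off for $(2,3)$.
\end{proof}

The symplectic form is then almost parallel in the radial direction.

\begin{lema} \label{radial}
We have $\|\nabla_{\nabla f}\,\o\|_{2,1}=o(1)$.
\end{lema}
\begin{proof}
Let $\alpha=\nabla f\lrcorner\,\o$, and let $S$ be the symmetric endomorphism corresponding to $\nabla^2f-g$. Since $\o$ is closed,
$$d\alpha=L_{\nabla f}\,\o=2\o+\nu+\nu',$$
where
$$\nu=\nabla_{\nabla f}\,\o,\qquad\nu'=g\bigl((JS+SJ)\cdot,\cdot\bigr).$$
The form $\nu$ is $J$-anti-invariant, $\nu'$ is $J$-invariant, and $\nu+\nu'$ is closed. Let $0\leq\chi\leq1$ be a fixed smooth function of $\varrho$, equal to $1$ on $B_1$ and supported in $B_2$. By Stokes' theorem
$$\int_M\chi\,d\alpha\w(\nu+\nu')\w\o^{n-2}=-\int_M\chi'\,d\varrho\w\alpha\w(\nu+\nu')\w\o^{n-2}.$$
Now $\nu\w\nu\w\o^{n-2}=(n-2)!\,|\nu|^2dv$, while $\vartheta\w\nu\w\o^{n-2}=0$ for every $J$-invariant two-form $\vartheta$. This applies to $\o$, to $\nu'$, and to $df\w\alpha$. Writing $d\varrho=df+(d\varrho-df)$ on the right, and using $|\nu|\leq Cu^{1/2}$, we obtain
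$$\int\chi|\nu|^2\leq C\int_{B_2}\bigl(|S|+|S|^2+|\nabla f-\nabla\varrho|\,u^{1/2}\bigr).$$
This is $o(1)$ by lemmas \ref{cone} and \ref{int}(iii).
\end{proof}

\begin{pro} \label{scale}
Let $m\geq6$. For every $\eta>0$ there are $\delta,\ell>0$, depending only on $n$ and $\eta$, such that \eqref{pinch} implies $r^2E(r)\leq\eta$ for some $r\in[\ell,\frac12]$.
\end{pro}
\begin{proof}
Fix $\ell<\frac14$ for the moment. Below, the quantities $o(1)$ may depend on $\ell$, but the constants $C$ do not. Put
$$F(t)=(\ell^2+2t)^{-j},\qquad j=\tfrac12(m-4)>0.$$
For small $\delta$ we have $|f-\varrho|\leq\frac18\ell^2$ on $B_2$. So $F(f)$ is defined there and is comparable to $\max(\ell,d)^{4-m}$. Since $2f\leq\ell^2+2f$,
$$mF'(f)+2fF''(f)\leq2j(\ell^2+2f)^{-j-1}\bigl(-m+2(j+1)\bigr)<0.$$
As $\Delta f=m$, it follows that
\begin{equation} \label{super}
\Delta F(f)\leq F''(f)\bigl(|\nabla f|^2-2f\bigr).
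\end{equation}

Let $\zeta$ be a good cut-off for $(\frac12,1)$ and $\varphi=\zeta F(f)$. Lemma \ref{eqns}(i) gives
$$\frac1n\int\varphi u^2\leq\int u\Delta\varphi+\int\langle Y,\nabla\varphi\rangle+2\delta\int\varphi u.$$
Recall from lemma \ref{int}(iii) that $u$ and $h$ are bounded in $L^2(B_2)$. In particular the last term is $o(1)$. The terms in which a derivative falls on $\zeta$ live on $B_1\setminus B_{1/2}$, where $F(f)+|\nabla F(f)|\leq C$, so they total at most $C$. By \eqref{super} and lemma \ref{cone} we have $\int\zeta u\Delta F(f)\leq o(1)$. What is left is
$$\int\zeta F'(f)\langle Y,\nabla f\rangle=8\int\zeta F'(f)\langle h,\nabla_{\nabla f}\,\o\rangle,$$
and this is $o(1)$ by lemma \ref{radial}. So, if $\delta$ is small in terms of $n$ and $\ell$,
$$\int_{B_{1/2}}\max(\ell,d)^{4-m}u^2\leq C.$$

By (a) and Fubini's theorem,
\begin{equation*}
\begin{split}
\int_\ell^{1/2}r^4\Bigl(\avint_{B_r}u^2\Bigr)\frac{dr}r&\leq C\int_\ell^{1/2}r^{3-m}\Bigl(\int_{B_r}u^2\Bigr)dr\\
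&\leq C\int_{B_{1/2}}\max(\ell,d)^{4-m}u^2\leq C.
\end{split}
\end{equation*}
Hence $r^4E(r)^2\leq C/|\log2\ell|$ for some $r\in[\ell,\frac12]$. Choose first $\ell$ and then $\delta$.
\end{proof}

We can now complete the proof of the main result.

\begin{proof}[Proof of theorem \ref{main}(i)]
If $m=4$, multiply $M$ by the simply connected surface of curvature $\lambda$. The product is almost K\"ahler Einstein with the same torsion, and by (a) its ball of radius $R$ has volume at least $cR^2|B_R|$. So we may assume $m\geq6$, and we rescale so that $R=1$.

Take $\delta,\ell$ from proposition \ref{scale} for $\eta=\eps_0/2$, with $\delta\leq\min(\eps_0,1)/2$. Put $r_i=2^{-i}\sqrt\delta$ and $v_i=r_i^{-m}|B_{r_i}|$. By (a), $v_0\geq c|B_1|$ and $v_i\leq C$ for all $i$. So there is a first index $i$ for which $v_i\geq(1-\delta)v_{i+1}$, and it satisfies
$$(1-\delta)^{-i}\leq C/|B_1|.$$
If we rescale so that $r_i$ becomes $8$, condition \eqref{pinch} holds. Proposition \ref{scale} then provides, in the original scale, a radius $r$ with $\frac18\ell r_i\leq r\leq r_i$ and $r^2E(r)\leq\eps_0/2$. Since $r^2|\lambda|\leq\delta$, we have $\eps(r)\leq\eps_0$. By proposition \ref{reg} at scale $r$,
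$$u(x)\leq CE(r)\leq Cr^{-2}\leq C4^i\leq C|B_1|^{-\beta},$$
where $\beta=\log4/|\log(1-\delta)|$.
\end{proof}

\section{Ricci-flat almost K\"ahler metrics}
\noindent
When $\lambda=0$ the radius in theorem \ref{main} is arbitrary. This gives the following statement, whose first case contains theorem \ref{liou}.

\begin{teo} \label{liou2}
There are $\beta,\eps_1>0$, depending only on $n$, such that a complete connected Ricci-flat almost K\"ahler manifold of dimension $2n$ is K\"ahler as soon as, for some point $x$, either
\begin{itemize}
\item[(i)] $\displaystyle\limsup_{R\to\infty}R^{-2n+2/\beta}\,|B_R(x)|=\infty$;
\item[or]
\item[(ii)] $\displaystyle\liminf_{R\to\infty}R^2\avint_{B_R(x)}|\nabla\o|^2\leq\eps_1$.
\end{itemize}
\end{teo}
\begin{proof}
Let $y$ be any point. For large $R$ we have $B_{R/2}(y)\subset B_R(x)\subset B_{2R}(y)$, and by Bishop--Gromov the three volumes are comparable. In case (i), theorem \ref{main}(i) gives
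$$u(y)\leq C\bigl(R^{-2n+2/\beta}|B_R(x)|\bigr)^{-\beta},$$
and the right-hand side tends to zero along a sequence. In case (ii), if $\eps_1$ is small enough, theorem \ref{main}(ii) applies to $B_{R/2}(y)$ along a sequence $R\to\infty$ and gives $u(y)\leq CR^{-2}$.
\end{proof}

No holonomy assumption is made on the metric, and nothing is required of its tangent cones at infinity. Thus the theorem covers all Ricci-flat ALE and asymptotically conical manifolds. It also covers spaces with singular cones and slowly decaying curvature, such as the Calabi--Yau metric on $\mathbb C^3$ of \cite{Li}. On each of them, every compatible almost K\"ahler structure is parallel. It is enough for the hypotheses to hold on a covering space.

We turn to sequences of Einstein metrics. For a pointed Gromov--Hausdorff limit of non-collapsed Einstein manifolds with bounded Einstein constants, it is known that the regular set is open and dense, and that the metrics converge smoothly on it \cite{An,CC2}.

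\begin{pro} \label{deg}
Let $(M_i^{2n},g_i,J_i,x_i)$ be complete almost K\"ahler Einstein manifolds with $|\lambda_i|\leq1$ and $|B_1(x_i)|\geq v>0$, converging to a pointed metric space $X$. Then
\begin{itemize}
\item[(i)] the regular set of $X$ is an almost K\"ahler Einstein manifold whose torsion is bounded on bounded subsets of $X$;
\item[(ii)] if $s_i\to0$ and $d(x_i,y_i)$ is bounded, the regular set of any pointed limit of $(M_i,s_i^{-2}g_i,y_i)$ is Ricci-flat K\"ahler;
\item[(iii)] the regular set of every tangent cone of $X$ is Ricci-flat K\"ahler.
\end{itemize}
\end{pro}
\begin{proof}
By Bishop--Gromov, unit balls at bounded distance from $x_i$ have volume bounded below. So theorem \ref{main}(i) bounds $|\nabla\o_i|$ on $B_R(x_i)$ in terms of $n,v,R$. The forms $\o_i$ are harmonic and of constant length, hence a subsequence converges smoothly on the regular set. This proves (i). In (ii) the torsion of the rescaled structure is at most a constant times $s_i$ on each bounded set, so the limit form is parallel. By a diagonal argument every tangent cone of $X$ is a limit as in (ii).
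\end{proof}

So a non-collapsed family of counterexamples to Goldberg's conjecture cannot concentrate its Nijenhuis tensor, however large its curvature becomes.

\begin{rmk}
For $\lambda<0$ the best choice in theorem \ref{main}(i) is $R=|\lambda|^{-1/2}$. Applied on the universal cover, it gives $|\nabla\o|^2\leq C(n)|\lambda|$ whenever the sectional curvature is non-positive. The homogeneous examples of \cite{Al,ADM} have $|\nabla\o|^2$ equal to a non-zero multiple of $|\lambda|$, so an estimate of this kind cannot by itself yield integrability.
\end{rmk}

\begin{rmk}
The Ricci-flat metrics of \cite{CN} lie in Gray's class $\mathcal{AK}_3$, which forces $h=0$. Lemma \ref{eqns}(i) then reduces to $\Delta u\geq u^2/n$, and the maximum principle of \cite{CY} shows that a non-K\"ahler metric of this kind is never complete. All the work above is caused by $h$. The volume enters only through lemma \ref{radial}, and a substitute for that lemma on collapsed balls is what our method lacks in order to treat arbitrary volume growth.
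\end{rmk}

\end{document}
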